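\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ehk}{e_{\rm HK}}
\newcommand{\ite}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Limit Hilbert-Kunz multiplicities]{Limit Hilbert-Kunz multiplicities and contracting endomorphisms}
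\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

We study how the Hilbert-Kunz multiplicities of the reductions mod $p$ of a complex singularity behave as $p$ grows. We prove that they converge, for every ideal of finite colength, if the singularity has a finite cover with a contracting endomorphism. In this case we also express the limit in characteristic zero, with the endomorphism in the role of the Frobenius morphism.

Let $(R,\fm)$ be a local ring of dimension $d$ and characteristic $p>0$, and let $I$ be an $\fm$-primary ideal. For $q=p^e$, denote by $I^{[q]}$ the ideal generated by the $q$th powers of the elements of $I$. The Hilbert-Kunz multiplicity of $I$ is
$$\ehk(I):=\lim_{q\to\infty}\frac{\ell(R/I^{[q]})}{q^d},$$
where the limit exists by a theorem of Monsky \cite{Mo}. If we start with a ring and an ideal defined over $\ZZ$, then we get a number $\ehk(I_p)$ for every large prime $p$, and this number can vary with $p$ in a complicated way. A well-known problem asks whether $\lim_{p\to\infty}\ehk(I_p)$ exists, and what it means in characteristic zero (see \cite{Tr} and \cite{BLM}, and also \cite{LP} for the analogous problem about the F-signature).

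Trivedi gave in \cite{Tr} a positive answer for homogeneous ideals in two-dimensional standard graded rings, using vector bundles on curves. The published results that we know of in higher dimension rest on explicit computations. They cover toric rings \cite{Wa}, quotient singularities \cite{WY}, diagonal hypersurfaces \cite{GM} and the simple singularities \cite{CR}, as well as some rings built from such examples.

Our approach needs no information about the individual numbers $\ehk(I_p)$. Let now $R$ be the completed local ring of a normal complex variety. A finite endomorphism $\varphi$ of $R$ is contracting if it acts nilpotently on $\fm/\fm^2$. Our main result, Theorem~\ref{main}, says that for such $\varphi$ and for every $\fm$-primary ideal $I$ we have
$$\lim_{p\to\infty}\ehk(I_p)=\lim_{n\to\infty}\frac{\ell(R/\varphi^n(I)R)}{(\deg\varphi)^n},$$
the existence of both limits being part of the assertion. It is enough to have the endomorphism on a finite extension of $R$. Moreover, $\varphi$ is only assumed to be formal, so it need not have a reduction mod $p$ at all.

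The theorem applies, in every dimension, to cones over abelian varieties and over their finite images, to cones over varieties with a polarized endomorphism, and to the cusps of Hilbert modular varieties. The ideal is arbitrary, and the ring does not have to be graded or Cohen-Macaulay. We should say at once that we do not settle the problem for all singularities: the hypothesis is a real restriction (see Remark~\ref{scope}).

Majidi-Zolbanin, Miasnikov and Szpiro proposed in \cite{MMS} to define a Hilbert-Kunz multiplicity for an endomorphism by a limit like the one on the right-hand side above, without establishing that it exists. Our results show that for a contracting endomorphism of a normal singularity, in any characteristic, this limit exists and is independent of the endomorphism. In characteristic zero our proof of this fact goes through reduction mod $p$.

In \S 1 we prove that proper subvarieties make a negligible contribution to the colength of $\varphi^n(I)R$. In \S 2 we bound the difference between the Hilbert-Kunz multiplicity of an ideal and its colength by the contribution of one fixed hypersurface. We combine these two facts in \S 3, with the help of Artin approximation. The last section contains examples, including an ideal for which the limit is $747+\frac{35}{9}\sqrt 5$.

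\section{Contracting endomorphisms}

Let $k$ be an algebraically closed field of any characteristic. By a \emph{germ} over $k$ we mean the completion $(R,\fm)$ of the local ring at a closed point of a normal variety over $k$ of dimension $d\geq 1$. Hence $R$ is an excellent normal domain. All homomorphisms of germs are local homomorphisms of $k$-algebras, and all modules in this section are finitely generated. We write $e(I)$ for the Hilbert-Samuel multiplicity of $I$.

A finite homomorphism $\psi\colon R\to S$ between complete local domains of the same dimension is injective. We denote by $\deg\psi$ the degree of the corresponding extension of fraction fields. If the residue fields agree, then for every $\fm$-primary ideal $I$ we have
\begin{equation}\label{projection}
e(\psi(I)S)=\deg\psi\cdot e(I)
\end{equation}
(see \cite{HS}, Chapter~11).

\begin{definition}{\rm (}cf.\ \cite{AIM}{\rm )}
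A \emph{contracting endomorphism} of a germ $R$ is a finite homomorphism $\varphi\colon R\to R$ such that $\varphi^n(\fm)\subseteq\fm^2$ for some $n\geq 1$.
\end{definition}

For the rest of this section we fix such an endomorphism, of degree $\delta$, and for every ideal $I$ we put $I\ite{n}:=\varphi^n(I)R$. Note that any given power of $\fm$ contains $\fm\ite{n}$ for $n\gg 0$. We first show that $\varphi$ can not have degree $\delta$ on a proper invariant subvariety.

We will use the following fact about symbolic powers: if $Q$ is a prime ideal in an excellent normal domain, then there is $h\geq 1$ such that
\begin{equation}\label{swanson}
Q^{(hl)}\subseteq Q^l\quad\text{for all }l\geq 1.
\end{equation}
Indeed, the completions of all local rings of such a domain are domains, so the symbolic and the ordinary powers of $Q$ define the same topology by \cite{Sch}. The main theorem of \cite{Sw} says that the two topologies are then linearly equivalent.

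\begin{lemma}\label{invariant}
If $Q$ is a nonzero prime ideal of $R$ with $\varphi^{-1}(Q)=Q$, then the degree of the induced endomorphism of $R/Q$ is different from $\delta$.
\end{lemma}

\begin{proof}
Suppose that this degree is $\delta$. We fix a nonzero $g\in Q$, an integer $h$ as in (\ref{swanson}), and a discrete valuation $v$ of the fraction field of $R$ which is nonnegative on $R$ and positive on $\fm$.

Let $\psi=\varphi^n$. The projection formula for multiplicities, applied at $Q$, gives
$$\delta^n\cdot e(QR_Q)=\sum_{Q'}[k(Q'):k(Q)]\cdot e(\psi(Q)R_{Q'}).$$
Here $Q'$ runs over the primes with $\psi^{-1}(Q')=Q$, all of which have the same height as $Q$, and the field extensions are induced by $\psi$. The term with $Q'=Q$ equals $\delta^ne(\psi(Q)R_Q)$, which is at least $\delta^ne(QR_Q)$. Hence $Q$ is the only prime in the sum, and $e(\psi(Q)R_Q)=e(QR_Q)$. The first fact shows that $\psi\colon R_Q\to R_Q$ is finite. The second one shows, by Rees' Theorem (\cite{HS}, Theorem~11.3.1), that $g$ is integral over the ideal $\psi(Q)R_Q$.

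Let $T$ be a variable, and extend $\psi$ by $\psi(T)=T$. By the above two facts, $gT$ is integral over the image by $\psi$ of the Rees algebra $R_Q[QT]$. The same then holds for $g'T$, where $g'$ is any conjugate of $g$ over the fraction field of $\psi(R)$. Consider the minimal equation of $g$ over this field,
\begin{equation}\label{minimal}
g^D+\psi(a_1)g^{D-1}+\ldots+\psi(a_D)=0.
\end{equation}
We have $a_j\in R$, since $R$ is normal. As $\psi(a_j)$ is a homogeneous polynomial of degree $j$ in the conjugates of $g$, we see that $a_jT^j$ is integral over $R_Q[QT]$. In other words, $a_j$ lies in the integral closure of $Q^jR_Q$. Therefore there is $b$ such that for all $l\geq b$ we have
$$a_j^l\in Q^{(j(l-b))}\subseteq\fm^{\lfloor j(l-b)/h\rfloor}.$$
Applying $v\circ\psi$, dividing by $l$ and letting $l$ go to infinity, we get $v(\psi(a_j))\geq j\cdot v(\fm\ite{n})/h$. It now follows from (\ref{minimal}) that
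$$v(g)\geq\min_j\frac{v(\psi(a_j))}{j}\geq\frac{v(\fm\ite{n})}{h}.$$
The right-hand side goes to infinity with $n$, a contradiction.
\end{proof}

For an $R$-module $M$ and for $n\geq 0$, we put
$$\rho_n(M):=\frac{\ell(M/\fm\ite{n}M)}{\delta^n}.$$
We denote by $\varphi^j_*M$ the module obtained from $M$ by restricting scalars via $\varphi^j$.

\begin{lemma}\label{rho}
The functions $\rho_n$ have the following properties.
\begin{enumerate}
\item They are additive on direct sums. If $M'\to M\to M''\to 0$ is exact, then $\rho_n(M'')\leq\rho_n(M)\leq\rho_n(M')+\rho_n(M'')$.
\item We have $\rho_n(\varphi^j_*M)=\delta^j\rho_{n+j}(M)$.
\item If $P$ is a prime ideal and if $r$ is the degree of the homomorphism $R/(\varphi^n)^{-1}(P)\to R/P$ induced by $\varphi^n$, then $\rho_n(R/P)\geq r/\delta^n$.
\item There is a constant $C$ such that $\rho_n(R)\leq C$ for all $n$.
\end{enumerate}
\end{lemma}

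\begin{proof}
The first two assertions follow from the definition. For (3), note that $\delta^n\rho_n(R/P)$ is the minimal number of generators of $\varphi^n_*(R/P)$, a module of rank $r$ over $R/(\varphi^n)^{-1}(P)$.

For (4) we use the solution of the St\"uckrad-Vogel conjecture in \cite{KMQSY}: in a local ring with equidimensional completion, the ratio $\ell(R/J)/e(J)$ is bounded when $J$ runs over the $\fm$-primary ideals. It is then enough to note that $e(\fm\ite{n})=\delta^ne(\fm)$ by (\ref{projection}).
\end{proof}

The next result is the key to what follows. One can think of it as a local algebraic counterpart of the fact that the equilibrium measure of an endomorphism of projective space gives no mass to proper subvarieties (see, for example, \cite{BD}).

\begin{theorem}\label{null}
If $M$ is an $R$-module with $\dim M<d$, and if $I$ is an $\fm$-primary ideal, then
$$\lim_{n\to\infty}\frac{\ell(M/I\ite{n}M)}{\delta^n}=0.$$
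\end{theorem}

\begin{proof}
By tensoring a composition series of $R/I$ with $\varphi^n_*M$, we get
$$\ell(M/I\ite{n}M)\leq\ell(R/I)\cdot\ell(M/\fm\ite{n}M).$$
Hence it is enough to show that $\rho_n(M)\to 0$. Using a prime filtration and Lemma~\ref{rho}(1), we may assume that $M=R/P$ for a nonzero prime $P$.

Suppose that $\eta:=\limsup_n\rho_n(R/P)$ is positive, and that $t=\dim R/P$ is as small as possible with this property. Then $\rho_n(N)\to 0$ for every module $N$ of dimension less than $t$. For $j\geq 0$, let $P_j=(\varphi^j)^{-1}(P)$, and let $r_j$ be the degree of the finite injective homomorphism $R/P_j\to R/P$. Note that $\dim R/P_j=t$ for all $j$. We claim that
\begin{equation}\label{two_sided}
\frac{\eta}{C}\cdot\delta^j\leq r_j\leq C\delta^j.
\end{equation}
The second inequality follows from parts (1), (3) and (4) of Lemma~\ref{rho}. For the first one, choose a homomorphism $(R/P_j)^{\oplus r_j}\to\varphi^j_*(R/P)$ whose cokernel $N$ has dimension less than $t$. We get
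$$\delta^j\rho_{n+j}(R/P)\leq r_j\rho_n(R/P_j)+\rho_n(N)\leq Cr_j+\rho_n(N),$$
and taking the upper limit over $n$ proves the claim.

The homomorphism $R/P_{n+j}\to R/P_j$ induced by $\varphi^n$ has degree $r_{n+j}/r_j$. Therefore Lemma~\ref{rho}(3) and (\ref{two_sided}) give
$$\rho_n(R/P_j)\geq\frac{r_{n+j}}{r_j\delta^n}\geq\frac{\eta}{C^2}\quad\text{for all $n$ and $j$}.$$
If $P_{j_1},\ldots,P_{j_m}$ are distinct, then the cokernel of $R\to\bigoplus_iR/P_{j_i}$ has dimension less than $t$. Applying $\rho_n$ and letting $n$ go to infinity, we deduce that $m\eta/C^2\leq C$. This shows that there are only finitely many distinct $P_j$.

We can thus find $i\geq 0$ and $a\geq 1$ with $P_{i+a}=P_i$. Let $r$ be the degree of the endomorphism of $R/P_i$ induced by $\varphi^a$. We have $r_{i+na}=r_ir^n$ for all $n$, so (\ref{two_sided}) forces $r=\delta^a$. As $P_i\neq 0$, this contradicts Lemma~\ref{invariant}, applied to $\varphi^a$.
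\end{proof}

\begin{remark}
The theorem is not a formal consequence of the fact that the ideals $I\ite{n}$ lie in high powers of $\fm$. For example, the ideals $J_n=x\fm^n+\fm^{n^3}$ of $k[[x,y]]$ are contained in $\fm^n$, but the quotient of the colength of $J_n+(x)$ by that of $J_n$ tends to $1$.
\end{remark}

\section{Hilbert-Kunz multiplicities as limits of colengths}

In this section the ground field has characteristic $p>0$. We recall two standard facts. First, formula (\ref{projection}) holds also for Hilbert-Kunz multiplicities (see \cite{WY}, Theorem~2.7):
\begin{equation}\label{projectionHK}
\ehk(\psi(I)S)=\deg\psi\cdot\ehk(I).
\end{equation}
Second, for an $\fm$-primary ideal $I$ in a local ring $(R,\fm)$ of dimension $d$ we have
\begin{equation}\label{lech}
\ehk(I)\leq e(I)\leq d!\cdot e(\fm)\cdot\ell(R/I),
\end{equation}
where the last inequality is due to Lech \cite{Le}.

The following estimate comes from comparing the ring of $q$th roots with a free module. This method goes back to \cite{Mo}, and the use of the discriminant is that of \cite{HH}, \S 6; see \cite{PT} for related uniform bounds. What matters for us is that the constant depends neither on the ideal nor on $p$.

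\begin{proposition}\label{estimate}
Let $k$ be a perfect field, and let $B$ be a domain which is finite, of degree $r$, over a polynomial subring $B_0=k[z_1,\ldots,z_d]$. Suppose that $b_1,\ldots,b_r\in B$ are such that $c=\det(\Tr(b_ib_j))$ is nonzero. If $\fn$ is a maximal ideal of $B$ with residue field $k$, and if $J$ is $\fn$-primary, then
$$|\ehk(J)-\ell(B/J)|\leq d!\cdot r\cdot\ell(B/(J+cB)).$$
\end{proposition}

\begin{proof}
Let $K_0\subseteq K$ be the fraction fields of $B_0$ and $B$. As $c\neq 0$, this extension is separable, with basis $b_1,\ldots,b_r$. Hence $K^{1/q}=K\otimes_{K_0}K_0^{1/q}$, and
$$G:=B\otimes_{B_0}B_0^{1/q}$$
is a free $B$-submodule of $B^{1/q}$ of rank $q^d$. The $b_i$ also form a basis of $K^{1/q}$ over $K_0^{1/q}$, with the same discriminant. Since the traces of the elements of $B^{1/q}$ lie in the normal ring $B_0^{1/q}$, Cramer's rule gives $cB^{1/q}\subseteq G$.

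It follows that the cokernel of the inclusion $G\to B^{1/q}$ is a quotient of $B^{1/q}/cB^{1/q}$, and that the cokernel of $c\colon B^{1/q}\to G$ is a quotient of $G/cG$. We tensor these two maps with $B/J$. If $J'=J+cB$, then we get
\begin{align*}
\ell(B/J^{[q]})&\leq q^d\ell(B/J)+\ell(B/J'^{[q]}),\\
q^d\ell(B/J)&\leq\ell(B/J^{[q]})+q^d\ell(B/J').
\end{align*}
If $J'=B$, we are done. Otherwise we divide by $q^d$ and pass to the limit, to obtain
$$-\ell(B/J')\leq\ehk(J)-\ell(B/J)\leq\ehk(J').$$
The projection formula for $B_0\subseteq B$ shows that $e(\fn B_{\fn})\leq r$, so we conclude by applying (\ref{lech}) to $J'$.
\end{proof}

As a first consequence, we see that in positive characteristic every contracting endomorphism computes the Hilbert-Kunz multiplicity.

\begin{theorem}\label{charp}
Let $(R,\fm)$ be a germ of characteristic $p>0$ with a contracting endomorphism of degree $\delta$. For every $\fm$-primary ideal $I$ we have
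$$\ehk(I)=\lim_{n\to\infty}\frac{\ell(R/I\ite{n})}{\delta^n}.$$
\end{theorem}

\begin{proof}
An affine variety over an algebraically closed field has a separable Noether normalization. Hence $R$ is the completion of a ring $B$ as in Proposition~\ref{estimate}, and every $\fm$-primary ideal of $R$ is extended from $B$. We have $\ehk(I\ite{n})=\delta^n\ehk(I)$ by (\ref{projectionHK}), so
$$\left|\ehk(I)-\frac{\ell(R/I\ite{n})}{\delta^n}\right|\leq d!\cdot r\cdot\frac{\ell(R/(I\ite{n}+cR))}{\delta^n}.$$
The right-hand side tends to zero by Theorem~\ref{null}, applied to $R/cR$.
\end{proof}

\begin{remark}
For a reducible singularity the normalized colengths may fail to converge. Take $R=k[[x,y]]/(xy)$, with $\varphi(x)=y^2$ and $\varphi(y)=x^3$. The colength of $\fm\ite{2n}$ is $2\cdot 6^n-1$, while that of $\fm\ite{2n+1}$ is $5\cdot 6^n-1$. Hence $\ell(R/\fm\ite{n})/6^{n/2}$ has the two limit points $2$ and $5/\sqrt 6$.
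\end{remark}

\section{Reduction mod $p$ and the limit multiplicity}

Let $X$ be a complex affine variety, $x\in X$ a closed point, and $I\subset\cO(X)$ an ideal primary to the maximal ideal of $x$. We identify $I$ with the ideal it generates in the completed local ring. We choose a model of these data over a finitely generated $\ZZ$-subalgebra $A$ of $\CC$, in which $x$ is given by a section. A closed point $s\in\Spec A$ has finite residue field, and it determines a reduction $(X_s,x_s,I_s)$. We say that a property holds \emph{for general $s$} if it holds for all closed points of some nonempty open subset of $\Spec A$.

\begin{definition}
A real number $\lambda$ is the \emph{limit Hilbert-Kunz multiplicity} of $I$ if for every $\epsilon>0$ we have $|\ehk(I_s)-\lambda|<\epsilon$ for general $s$. In this case we write $\lambda=\ehk^{\infty}(I)$.
\end{definition}

When $A$ is a localization of $\ZZ$, this just says that $\lim_{p\to\infty}\ehk(I_p)=\lambda$.

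In proving an assertion about $\ehk(I_s)$ for general $s$, we may replace $A$ by a larger finitely generated subalgebra $A'$ of $\CC$. Indeed, the image of a nonempty open subset $U'$ of $\Spec A'$ contains a nonempty open subset $U$ of $\Spec A$, every closed point of $U$ lifts to a closed point of $U'$, and the colengths of the ideals $I_s^{[q]}$ do not change when we extend the ground field. We will enlarge $A$ without further comment.

\begin{lemma}\label{spread}
Let $Y$ be a normal complex affine variety, and let $(S,\fn)$ be its germ at a point $y$. There are a nonzero $c\in S$ and a constant $C_Y$ such that for every $\fn$-primary ideal $J$ we have
$$|\ehk(J_s)-\ell(S/J)|\leq C_Y\cdot\ell(S/(J+cS))$$
for general $s$.
\end{lemma}

\begin{proof}
Let $B=\cO(Y)$. We choose a Noether normalization $B_0\subseteq B$, of degree $r$, and elements $b_1,\ldots,b_r\in B$ which form a basis over the fraction field of $B_0$. Their discriminant $c\in B_0$ is nonzero, and they form a basis of $B[1/c]$ over $B_0[1/c]$.

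We may assume that all this holds over $A$. Traces on free modules commute with base change, so for general $s$ the ring $B_s$ is a domain satisfying the hypotheses of Proposition~\ref{estimate}, with degree $r$ and discriminant $c_s$. By generic freeness, the colengths of $J$ and of $J+cB$ are equal to those of their reductions for general $s$. We can thus take $C_Y=d!\cdot r$, where $d=\dim Y$.
\end{proof}

The next lemma allows us to use homomorphisms which exist only on the completions.

\begin{lemma}\label{formal}
Let $(R,\fm)$ and $(S,\fn)$ be the germs of the normal complex affine varieties $X$ and $Y$, of the same dimension, at the points $x$ and $y$. Let $\psi\colon R\to S$ be a finite homomorphism. If $I$ is $\fm$-primary and $J=\psi(I)S$, then
$$\ehk(J_s)=\deg\psi\cdot\ehk(I_s)$$
for general $s$.
\end{lemma}

\begin{proof}
We put $H=\psi(\fm)S$, and choose $N$ such that $\fn^N\subseteq\fn J\subseteq\fn H$. The images by $\psi$ of the coordinate functions on $X$ give a solution in $S$ of the equations of $X$. By Artin's Approximation Theorem \cite{Ar}, there is an affine \'etale neighborhood $(Y',y')$ of $(Y,y)$, together with a morphism $\pi\colon Y'\to X$, such that $\pi(y')=x$ and $\pi^*f\equiv\psi(f)$ (mod $\fn^N$) for every $f\in\cO(X)$. Nakayama's Lemma gives
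$$\pi^*(I)S=J\quad\text{and}\quad\pi^*(\fm)S=H.$$
After shrinking $Y'$, we may assume that the corresponding ideals of $\cO(Y')$ are equal, and supported at $y'$.

We now choose models of $Y'$ and $\pi$ over $A$. For general $s$, the varieties $X_s$ and $Y_s$ are normal and of the same dimension, $Y'_s$ is \'etale over $Y_s$, and the above equalities of ideals hold on $Y'_s$. Moreover, generic freeness for the associated graded rings of $\fm$ and $H$ shows that $e(\fm_s)=e(\fm)$ and $e(H_s)=e(H)$ for general $s$.

For such $s$, the morphism $\pi_s$ induces a homomorphism from the completed local ring of $X_s$ at $x_s$ to that of $Y_s$ at $y_s$. These are domains with the same residue field, and the homomorphism is finite, since $H_s$ has finite colength. By (\ref{projection}), its degree is
$$\frac{e(H_s)}{e(\fm_s)}=\frac{e(H)}{e(\fm)}=\deg\psi.$$
As it extends $I_s$ to $J_s$, the assertion follows from (\ref{projectionHK}).
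\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $(R,\fm)$ be the germ of a normal complex variety at a point, and let $\psi\colon R\to S$ be a finite homomorphism to a germ of the same dimension. Suppose that $S$ has a contracting endomorphism $\varphi$, of degree $\delta$. Then every $\fm$-primary ideal $I$ has a limit Hilbert-Kunz multiplicity, and
$$\ehk^{\infty}(I)=\lim_{n\to\infty}\frac{\ell\bigl(S/\varphi^n(\psi(I))S\bigr)}{\delta^n\deg\psi}.$$
\end{theorem}

\begin{proof}
Let $c$ and $C_Y$ be given by Lemma~\ref{spread} for the germ $S$. We put $J_n=\varphi^n(\psi(I))S$, and
$$\alpha_n=\frac{\ell(S/J_n)}{\delta^n\deg\psi},\qquad\epsilon_n=C_Y\cdot\frac{\ell(S/(J_n+cS))}{\delta^n\deg\psi}.$$
Theorem~\ref{null}, applied to the module $S/cS$ and to the ideal $\psi(I)S$, shows that $\epsilon_n\to 0$.

For a fixed $n$, we apply Lemma~\ref{formal} to $\varphi^n\circ\psi$, which has degree $\delta^n\deg\psi$, and we apply Lemma~\ref{spread} to $J_n$. We obtain a nonempty open subset $U_n$ of $\Spec A$ such that
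\begin{equation}\label{close}
|\ehk(I_s)-\alpha_n|\leq\epsilon_n\quad\text{for all closed points }s\in U_n.
\end{equation}
Here $A$ is the base of our original model of $X$, and it does not depend on $n$. Since $U_n\cap U_m$ contains a closed point, we have $|\alpha_n-\alpha_m|\leq\epsilon_n+\epsilon_m$ for all $n$ and $m$. Hence the sequence $(\alpha_n)_n$ has a limit $\lambda$, and $|\alpha_n-\lambda|\leq\epsilon_n$. Using (\ref{close}) once more, we get $|\ehk(I_s)-\lambda|\leq 2\epsilon_n$ on $U_n$. Therefore $\lambda=\ehk^{\infty}(I)$.
\end{proof}

The left-hand sides in Theorems~\ref{charp} and \ref{main} do not involve $\varphi$. This gives the following statement, in which reduction mod $p$ is not mentioned.

\begin{corollary}
Let $(R,\fm)$ be a germ over $\CC$, or over an algebraically closed field of positive characteristic, and let $I$ be an $\fm$-primary ideal. For every contracting endomorphism $\varphi$ of $R$, the limit
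$$\lim_{n\to\infty}\frac{\ell(R/\varphi^n(I)R)}{(\deg\varphi)^n}$$
exists, and its value does not depend on $\varphi$.
\end{corollary}

\begin{remark}\label{nonnormal}
Theorem~\ref{main} can also be used when the variety $X$ is not normal. Let $\widetilde X\to X$ be the normalization, and let $I_1,\ldots,I_m$ be the ideals generated by $I$ at the points lying over $x$. For general $s$, the morphism $\widetilde X_s\to X_s$ is finite and birational. Since modules of smaller dimension do not contribute to Hilbert-Kunz multiplicities, we have $\ehk(I_s)=\sum_i\ehk((I_i)_s)$. Hence $\ehk^{\infty}(I)$ exists as soon as the theorem applies at each of these points.
\end{remark}

When the endomorphism is graded, the limit is approached from above, as it is for the rings considered in \cite{Tr}.

\begin{proposition}\label{above}
Let $B=\bigoplus_{m\geq 0}B_m$ be a finitely generated normal graded domain with $B_0=\CC$ and $\dim B\geq 1$, and let $\fm$ be its irrelevant ideal. Suppose that $\varphi$ is a finite $\CC$-algebra endomorphism of $B$, and that $a\geq 2$ is such that $\varphi(B_m)\subseteq B_{am}$ for all $m$. Then $\varphi$ induces a contracting endomorphism of the germ at $\fm$, and for every $\fm$-primary ideal $I$ we have $\ehk(I_s)\geq\ehk^{\infty}(I)$ for general $s$.
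\end{proposition}

\begin{proof}
The first assertion holds since $B_m\subseteq\fm^2$ for $m\gg 0$. Choose a graded model $B_A$ on which $\varphi$ is defined, and such that both $I_A$ and $\varphi(\fm_A)B_A$ contain a power of $\fm_A$. For general $s$, the ring $B_s$ is a geometrically normal domain. The endomorphism $\varphi_s$ is contracting, and by comparing multiplicities as in the proof of Lemma~\ref{formal}, we see that it has the same degree as $\varphi$.

For every $n$, the $A$-module $B_A/\varphi^n(I_A)B_A$ is finitely generated. Therefore
$$\ell(B_s/\varphi_s^n(I_s)B_s)\geq\ell(B/\varphi^n(I)B)$$
for all $s$ and all $n$. We divide by $(\deg\varphi)^n$, and apply Theorem~\ref{charp} (over the algebraic closure of the residue field of $s$) and Theorem~\ref{main}.
\end{proof}

\begin{question}
In the setting of Proposition~\ref{above}, does equality hold for a Zariski dense set of closed points $s$?
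\end{question}

\begin{remark}\label{scope}
Theorem~\ref{main} does not contain the result of \cite{Tr}. Wahl attaches in \cite{Wah} to a normal surface singularity a nonnegative number, which is multiplied by at least the degree when one passes to a finite cover. This number must vanish if there is a finite endomorphism of degree at least two. On the other hand, it is positive for a cone over a curve of genus at least two. Hence no finite cover of such a cone has a contracting endomorphism.
\end{remark}

\section{Examples}

\begin{example}\label{polarized}
Let $V$ be a normal complex projective variety with an ample line bundle $L$, and let
$$B(V,L)=\bigoplus_{m\geq 0}H^0(V,L^m).$$
Suppose that $f\colon V\to V$ is a morphism with $f^*L\simeq L^a$ for some $a\geq 2$. Pulling back sections gives an endomorphism of $B(V,L)$ which multiplies degrees by $a$. It is finite, because sections without common zeros pull back to sections without common zeros. Hence Proposition~\ref{above} applies, and every ideal primary to the irrelevant ideal, homogeneous or not, has a limit Hilbert-Kunz multiplicity.
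\end{example}

\begin{example}\label{abelian}
Let $L$ be any ample line bundle on an abelian variety $V$ of dimension $g$. After changing the origin we may assume that $L$ is symmetric, so multiplication by $2$ satisfies $[2]^*L\simeq L^4$ (see \cite{Mu}). By the previous example, for every ideal $I$ of $B=B(V,L)$ which is primary to the irrelevant ideal we have
\begin{equation}\label{abelian_formula}
\ehk^{\infty}(I)=\lim_{n\to\infty}\frac{\ell\bigl(B/[2^n]^*(I)B\bigr)}{4^{n(g+1)}}.
\end{equation}
A similar rescaling by multiplication maps is used by Jiang and Pareschi in \cite{JP} to define cohomological rank functions. Note that $B$ is not Cohen-Macaulay for $g\geq 2$, as $H^1(V,\cO_V)\neq 0$.

Suppose now that $\pi\colon V\to W$ is a finite surjective morphism onto a normal projective variety, for instance a Kummer variety or a hyperelliptic variety. For every ample line bundle $M$ on $W$, the ring $B(V,\pi^*M)$ is a finite extension of $B(W,M)$. Hence Theorem~\ref{main} applies to $B(W,M)$, whether or not $[2]$ descends to $W$. By Remark~\ref{nonnormal}, the limit exists also for the homogeneous coordinate ring of the image of any finite morphism from $V$ to a projective space.
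\end{example}

\begin{example}
Let $K$ be a totally real number field of degree $d\geq 2$, let $\Lambda\subset K$ be a lattice of rank $d$, and let $U$ be a subgroup of finite index in the group of totally positive units which preserve $\Lambda$. The group $\Gamma=\Lambda\rtimes U$ acts on the product ${\mathbb H}^d$ of upper half planes. By adding one point at infinity to ${\mathbb H}^d/\Gamma$ we get a normal isolated singularity, a Hilbert modular cusp. Being isolated, it is algebraic by \cite{Ar}, so its completed local ring $R$ is a germ in our sense.

The map $z\mapsto 2z$ conjugates $\Gamma$ into itself. It induces a holomorphic self-map of the singularity for which the only point lying over the cusp is the cusp itself. This gives a finite endomorphism $\varphi$ of $R$. On the toroidal resolution constructed in \cite{Eh}, our map squares the toric coordinates. Hence for an exceptional prime divisor $E$ we have $\ord_E(\varphi(f))=2\ord_E(f)$. By Izumi's Theorem (see \cite{Re}), the function $\ord_E$ is bounded on $\fm\smallsetminus\fm^2$, so $\varphi$ is contracting. We conclude that $\ehk^{\infty}(I)$ exists for every $\fm$-primary ideal $I$, on any algebraic model of the cusp. Note that $\varphi$ was constructed analytically, so here we need the full strength of Lemma~\ref{formal}.
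\end{example}

\begin{example}
We use (\ref{abelian_formula}) to compute a limit Hilbert-Kunz multiplicity which is irrational. As in the examples of Brenner \cite{Br}, the irrationality comes from the boundary of an ample cone.

Let $V=E\times E$, where $E$ is an elliptic curve. The kernels of the two projections and of the sum map generate a group of symmetric line bundles, which we write additively. We identify it in the usual way with the group of symmetric $2\times 2$ integer matrices. The Euler characteristic is then the determinant. If this is nonzero, then the only nonzero cohomology group is $H^i$, where $i$ is the number of negative eigenvalues (see \cite{Mu}, \S 16). We take
$$L=\begin{pmatrix}12&0\\0&12\end{pmatrix},\qquad F=\begin{pmatrix}8&2\\2&10\end{pmatrix}.$$
The eigenvalues of $F$ are $9\pm\sqrt 5$, so $L-F$ is ample. Let $\sigma$ be a nonzero section of $L-F$, with divisor $D$. We have $(L\cdot D)=72$. Since $F$ is twice an ample line bundle, it has three sections $t_0,t_1,t_2$ without common zeros. We also choose sections $y_1,y_2$ of $3L$ without common zeros on $D$. The ideal
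$$I=(\sigma t_0,\sigma t_1,\sigma t_2,y_1,y_2)$$
of $B=B(V,L)$ is then primary to the irrelevant ideal $\fm$. We claim that
$$\ehk^{\infty}(I)=747+\frac{35}{9}\sqrt 5.$$

We fix $n$, put $a=4^n$, and denote the pull-back by $[2^n]$ by a prime. The module $N=B/(\sigma't_0',\sigma't_1',\sigma't_2')$ has dimension two, and its associated sheaf is $\cO_{D'}$. In degree $m$ we have
\begin{align*}
H^0_{\fm}(N)_m&={\rm Coker}\bigl(H^0((m-a)L)^{\oplus 3}\to H^0((m-a)L+aF)\bigr),\\
H^1_{\fm}(N)_m&=H^1((m-a)L+aF).
\end{align*}
Let $x=12(m-a)/a$ and $P_j(x)=(x+9j)^2-5j^2$, so that the Euler characteristic of $(m-a)L+jaF$ is $a^2P_j(x)$. The dimension of $H^1_{\fm}(N)_m$ is $-a^2P_1(x)$ if $|x+9|<\sqrt 5$, and it is zero otherwise.

In order to compute $H^0_{\fm}(N)$, we use the exact Koszul complex
$$0\to\cO_V(-2aF)\to\cO_V(-aF)^{\oplus 3}\to\cO_V^{\oplus 3}\to\cO_V(aF)\to 0,$$
twisted by $(m-a)L$. Since $9+\sqrt 5<18-2\sqrt 5$, the first two terms never have nonzero $H^1$ for the same $m$. It follows that for $m\neq a$, the dimension of $H^0_{\fm}(N)_m$ is $a^2h(x)$, where
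$$h=P_1\cdot{\mathbf 1}_{x>-9+\sqrt 5}-3P_0\cdot{\mathbf 1}_{x>0}+3P_{-1}\cdot{\mathbf 1}_{x>9+\sqrt 5}-P_{-2}\cdot{\mathbf 1}_{x>18-2\sqrt 5}.$$
Note that $h(x)=0$ for $x>18-2\sqrt 5$. Hence both $H^0_{\fm}(N)$ and $H^1_{\fm}(N)$ live in degrees $0<m<3a$, and therefore they are killed by the elements $y'=(y_1',y_2')$, which have degree $3a$.

The quotient $\overline N=N/H^0_{\fm}(N)$ embeds in the Cohen-Macaulay module $\bigoplus_mH^0(D',mL)$, with cokernel $H^1_{\fm}(N)$. Its Koszul homology is thus given by $H_2(y';\overline N)=0$ and $H_1(y';\overline N)=H^1_{\fm}(N)(-6a)$. The connecting map from the latter module to $H^0_{\fm}(N)$ vanishes for degree reasons. As the multiplicity of $y'$ on $N$ is $(3a)^2(L\cdot D')=648a^3$, we obtain
$$\ell(N/y'N)=648a^3+\ell(H^0_{\fm}(N))+\ell(H^1_{\fm}(N)).$$
We divide by $a^3$ and let $n$ go to infinity. The sums over $m$ converge to integrals, and (\ref{abelian_formula}) gives
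\begin{align*}
\ehk^{\infty}(I)&=648+\frac{1}{12}\int_{-\infty}^{\infty}h(x)\,dx-\frac{1}{12}\int_{-9-\sqrt 5}^{-9+\sqrt 5}P_1(x)\,dx\\
&=648+\frac{1188+40\sqrt 5}{12}+\frac{5\sqrt 5}{9}=747+\frac{35}{9}\sqrt 5.
\end{align*}
\end{example}

\end{document}
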